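\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\Poin}{Poin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rev}{rev}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Ch}{\mathrm{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
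\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}

\title[Extended Kazhdan--Lusztig polynomials]{Extended Kazhdan--Lusztig polynomials of matroids and real arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce a kernel on the lattice of flats of a matroid that depends on a parameter $y$. Its Chow polynomial runs from the ordinary Chow polynomial at $y=0$ to the dual Chow polynomial at $y=\infty$. For a real hyperplane arrangement, the self-dual value $y=1$ is governed by convexity. There the Kazhdan--Lusztig polynomial becomes the sum of the toric $g$-polynomials of the chambers, and the $Z$-polynomial becomes the toric $h$-polynomial of the arrangement.

We deduce that the toric $h$-polynomial of every real arrangement, simplicial or not, is $\gamma$-positive. We also extend Melchior's inequality to arbitrary rank in two ways. In rank three, the inequalities of de Bruijn--Erd\H{o}s, Sommese and Melchior turn out to be the nonnegativity of a single Kazhdan--Lusztig coefficient at $y=0$, $\frac12$ and $1$. For braid matroids of odd rank, the leading coefficient is a product of linear factors in $y$.
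\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Kazhdan--Lusztig polynomials of matroids \cite{EPW} and toric $g$-polynomials of polytopes \cite{St87} are two basic instances of Stanley's theory of kernels \cite{St92,Pro}. The first arises from the characteristic kernel $\chi$ of a lattice of flats, and the second from the Eulerian kernel of a face lattice. Both have nonnegative coefficients, by two different Hodge theories \cite{BHMPW,Karu}.

Every kernel also has a Chow function, defined by Ferroni, Matherne and Vecchi \cite{FMV}. Caiolo, Ferroni and Hoster \cite{CFH} studied the duality $\kappa\mapsto(\kappa^{\rev})^{\sgn}$ on kernels. It fixes the Eulerian kernel but moves $\chi$, so a matroid $\M$ has both a Chow polynomial $\Ch_\M$ and a dual Chow polynomial $\Ch^*_\M$. Both are specializations of the Poincar\'e-extended $\aaa\bbb$-index \cite{DMS,Stump,CFH}.

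In this paper we show that the characteristic kernel, its dual and the Eulerian kernel are tied together by a single family. For a loopless matroid of rank $r$, consider
\[
 \kappa^{(y)}_\M(x)=\sum_{F\in\cL(\M)}\mu_{\varnothing F}\,(1-xy)^{\rk F}(x-y)^{r-\rk F}.
\]
This defines a kernel, on which the duality acts by $y\mapsto 1/y$. We write $\Ch^{(y)}_\M$ for its Chow polynomial and $P^{(y)}_\M$ for its right Kazhdan--Lusztig--Stanley polynomial, and we set
\[
 Z^{(y)}_\M(x)=\sum_{F\in\cL(\M)}(x-y)^{\rk F}P^{(y)}_{\M/F}(x).
\]
At $y=0$ these are the usual Chow, Kazhdan--Lusztig and $Z$-polynomials. The coefficient of $y^r$ in $\Ch^{(y)}_\M$ is $\Ch^*_\M$, and the coefficient of every power of $y$ is $\gamma$-positive (Theorem~\ref{thm:chow}). Our first main result identifies the fixed point $y=1$.

\begin{theorem}[Theorem~\ref{thm:chambers}]\label{main1}
Let $\cA$ be an essential central real arrangement with matroid $\M$ and fan $\Sigma_\cA$. Then
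\[
 P^{(1)}_\M(x)=\sum_{\sigma\text{ chamber of }\cA}g_\sigma(x)
 \qquad\text{and}\qquad
 Z^{(1)}_\M(x)=h_{\Sigma_\cA}(x),
\]
where $g$ and $h$ denote the toric polynomials. In particular, $P^{(1)}_\M$ has nonnegative coefficients, and it is constant exactly when $\cA$ is simplicial.
\end{theorem}

It has been known since Bayer and Sturmfels \cite{BS} that the flag numbers of $\Sigma_\cA$ depend only on $\M$; see also \cite{BER} and, for toric $h$-vectors, \cite{BE}. Our proof uses their counting argument. The new point is that the toric polynomials obey a recursion of the same shape as the matroid Kazhdan--Lusztig recursion. Results can therefore be carried from either theory to the other.

In one direction, we carry over the deletion formula of Braden and Vysogorets \cite{BV}, which was used in \cite{FMSV} to prove that $Z$-polynomials are $\gamma$-positive. Together with Karu's theorem it gives the following.

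\begin{theorem}[Theorem~\ref{thm:gamma}]\label{main2}
The toric $h$-polynomial of the fan of any essential central real arrangement is $\gamma$-positive. Adding a hyperplane does not decrease any entry of its $\gamma$-vector.
\end{theorem}

For rational arrangements, this concerns the intersection Betti numbers of the toric variety of a zonotope. For simplicial arrangements it is an instance of Gal's conjecture \cite{Gal}. In that case, Leung and Reiner \cite{LR} obtained the Charney--Davis inequality for rational arrangements, and restrictions of reflection arrangements are treated in \cite{DHMPR}. Theorem~\ref{main2} needs neither simpliciality nor rationality.

In the other direction, convexity gives inequalities for real matroids that fail for general matroids. Suppose that $\M$ has rank three, with $W_1$ points, $W_2$ lines and $W_{12}$ point--line incidences. Then
\begin{equation}\label{eq:rank3}
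 [x]P^{(y)}_\M=(1+y)\Bigl((1-y)(W_2-W_1)+y\,(3W_2-W_{12}-3)\Bigr).
\end{equation}
Nonnegativity at $y=0$ is the theorem of de Bruijn and Erd\H{o}s \cite{dBE}, valid for all matroids. At $y=\frac12$ it is Sommese's inequality \cite{Som} for complex arrangements. At $y=1$ it is Melchior's inequality \cite{Mel} for real arrangements. Thus Theorem~\ref{main1} gives $\lfloor (r-1)/2\rfloor$ analogues of Melchior's inequality in rank $r$. Already in rank five they do not follow from their counterparts on proper intervals (Example~\ref{ex:witt}). For the linear coefficient we can treat the whole segment between $y=0$ and $y=1$.

\begin{theorem}[Theorem~\ref{thm:linear}]\label{main3}
If $\M$ is representable over $\R$, then the power series $[x]P^{(y)}_\M/(1-y^2)$ has nonnegative coefficients. In particular, $[x]P^{(y)}_\M\ge0$ for $0\le y\le1$.
\end{theorem}

The parameter also sheds light on the classical polynomials. Let $\K_n$ be the matroid of the complete graph on $n$ vertices.

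\begin{theorem}[Theorem~\ref{thm:braid}]\label{main4}
For every $k\ge1$,
\[
 [x^k]P^{(y)}_{\K_{2k+2}}=(1+y)\,\frac{(2k-1)!!}{2k+1}\,\prod_{j=1}^{k}\bigl(2k+1-(2j+1)y\bigr).
\]
\end{theorem}

At $y=0$ the $k$ factors coincide, and one recovers the number $(2k-1)!!\,(2k+1)^{k-1}$. This value was conjectured in \cite{EPW} and proved by Ferroni and Larson \cite{FL}.

We do not know whether the coefficients of $P^{(y)}_\M$ of degree at least two are nonnegative for real matroids when $0<y<1$. We also prove no analogue of Sommese's inequality beyond rank three. These questions are discussed in Section~\ref{sec:final}. The real-rootedness conjecture and the dual Chow module of \cite{CFH} are not addressed here.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{FMV,CFH}, with coefficients in $\Z[y]$ instead of $\Z$.

\subsection{Kernels, KLS functions and Chow functions}

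Let $L$ be a finite bounded graded poset, and let $\rho_{st}$ be the rank of the interval $[s,t]$. An element $a$ of the algebra $\mathcal I_\rho(L)$ assigns to each interval a polynomial $a_{st}\in\Z[y][x]$ of degree at most $\rho_{st}$. Degrees always refer to the variable $x$. The product is $(ab)_{st}=\sum_{s\le w\le t}a_{sw}b_{wt}$. The formulas
\[
 a^{\rev}_{st}(x)=x^{\rho_{st}}a_{st}(x^{-1}),\qquad a^{\sgn}_{st}=(-1)^{\rho_{st}}a_{st}
\]
define commuting automorphisms, both of which fix $y$. We call $a$ \emph{palindromic} if $a^{\rev}=a$.

A \emph{kernel} is an element $\kappa$ with $\kappa_{ss}=1$ and $\kappa^{\rev}=\kappa^{-1}$. We say that $a$ is \emph{small} if $a_{ss}=1$ for all $s$ and $\deg a_{st}<\rho_{st}/2$ for all $s<t$.

\begin{theorem}[{\cite{St92}, \cite[Theorem~2.2]{Pro}}]\label{thm:kls}
For every kernel $\kappa$ there are unique small elements $f$ and $g$ such that $f^{\rev}=\kappa f$ and $g^{\rev}=g\kappa$.
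\end{theorem}

The usual inductive proof works over $\Z[y]$ without change. The elements $f$ and $g$ are the \emph{right} and \emph{left KLS functions} of $\kappa$. The \emph{Chow function} of $\kappa$ is given for $s<t$ by
\begin{equation}\label{eq:chow}
 \Ch_{st}=\sum_{s=c_0<\dots<c_m=t}\ \prod_{i=1}^m\frac{\kappa_{c_{i-1}c_i}}{x-1}.
\end{equation}
The \emph{dual kernel} is $(\kappa^{\rev})^{\sgn}$. Its Chow function is the dual Chow function $\Ch^*$, and its left KLS function is $(f^{-1})^{\sgn}$; see \cite[Section~3]{CFH}.

\subsection{Matroids}

Throughout, $\M$ is a loopless matroid of rank $r$ on $E$, with lattice of flats $\cL(\M)$. We put $\crk F=r-\rk F$ and abbreviate $a_\M=a_{\varnothing E}$. Sums indexed by $H$ run over the flats of corank one. The number of flats of rank $j$ is $W_j$. We write
\[
 w_j(\M)=\sum_{\rk F=j}|\mu_{\varnothing F}|,\qquad \Poin_\M(y)=\sum_j w_j(\M)\,y^j,
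\]
and recall that $\mu_{\varnothing F}$ has sign $(-1)^{\rk F}$. The flag $f$-vector and flag $h$-vector of $\cL(\M)$ are $\alpha_\M(S)$ and $\beta_\M(S)$, for $S\subseteq[r-1]$. Geometric lattices are Cohen--Macaulay, so $\beta_\M(S)\ge0$.

\subsection{Toric polynomials}

All cones are pointed and polyhedral. The face lattice of a cone $\sigma$ carries the Eulerian kernel $\varepsilon$, given by $\varepsilon_{st}=(x-1)^{\rho_{st}}$. Its left KLS polynomial is the \emph{toric $g$-polynomial} $g_\sigma$. Its right KLS polynomial is $g_{\sigma^\vee}$, where $\sigma^\vee$ is the dual cone. The constant term of $g_\sigma$ is $1$, and its linear coefficient is the number of rays of $\sigma$ minus $\dim\sigma$. If $\sigma$ is simplicial, then $g_\sigma=1$.

\begin{theorem}[Karu \cite{Karu}]\label{thm:karu}
For every cone $\sigma$, the coefficients of $g_\sigma$ are nonnegative.
\end{theorem}

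The \emph{toric $h$-polynomial} of a complete fan $\Sigma$ in $\R^r$ is
\[
 h_\Sigma(x)=\sum_{\nu\in\Sigma}g_\nu(x)\,(x-1)^{r-\dim\nu}.
\]
It satisfies $h_\Sigma(x)=x^rh_\Sigma(x^{-1})$ \cite{St87}. A polynomial with this symmetry has a unique expansion $\sum_j\gamma_jx^j(1+x)^{r-2j}$, and it is \emph{$\gamma$-positive} if all $\gamma_j\ge0$.

\subsection{Real arrangements}

An \emph{arrangement} $\cA$ is a finite family $(\ell_e)_{e\in E}$ of nonzero linear forms on $V=\R^r$ that spans $V^*$. Its hyperplanes cut $V$ into a complete fan $\Sigma_\cA$, whose maximal cones are the \emph{chambers}. For a flat $F$ of its matroid $\M$, let $X_F=\bigcap_{e\in F}\ker\ell_e$. For flats $F\le G$, the forms indexed by $G\setminus F$ define an arrangement $\cA_{FG}$ in $X_F/X_G$, whose matroid is $(\M|G)/F$. We use three standard facts.

\begin{enumerate}[(A1)]
\item\label{A1} The number of chambers of $\cA$ is $\Poin_\M(1)$ \cite{Zas}.
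\item\label{A2} The cones of $\Sigma_\cA$ that span $X_F$ are the chambers of $\cA_{FE}$. For such a cone $\nu$, projection to $V/X_F$ is a bijection from the chambers $\sigma\supseteq\nu$ of $\cA$ to the chambers of $\cA_{\varnothing F}$. The face lattice of the image $\sigma/\nu$ is the interval $[\nu,\sigma]$.
\item\label{A3} For $I\subseteq E$, regard $s_I=\prod_{e\in I}\sgn\ell_e$ as a function on chambers. Fix an order on $E$, and call $I$ an \emph{nbc set} if it contains no broken circuit. There are $w_j(\M)$ nbc sets of size $j$. The functions $s_J$ with $J$ an nbc set form a basis of the functions on chambers, and the expansion of any $s_I$ in this basis involves only sets with $|J|\le|I|$ \cite{VG}.
\end{enumerate}

Since $s_I(-\sigma)=(-1)^{|I|}s_I(\sigma)$, the sets $J$ that occur in \ref{A3} also satisfy $|J|\equiv|I|\pmod 2$.

\section{The extended kernel of a matroid}\label{sec:kernel}

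\subsection{Definition and duality}

For a polynomial $s\in\Z[y][x]$ of degree at most one, define
\[
 \zeta[s]_{FG}=s^{\rho_{FG}},\qquad \mu[s]_{FG}=\mu_{FG}\,s^{\rho_{FG}}.
\]
These two elements of $\mathcal I_\rho(\cL(\M))$ are inverse to each other.

\begin{definition}
The \emph{extended kernel} of $\M$ is $\kappa^{(y)}=\mu[1-xy]\,\zeta[x-y]$.
\end{definition}

\begin{proposition}\label{prop:kernel}
The element $\kappa^{(y)}$ is a kernel, and it has the following properties.
\begin{enumerate}[\normalfont(i)]
\item $\kappa^{(0)}=\chi$, and $\kappa^{(1)}_\M=\Poin_\M(1)\,(x-1)^r$.
\item The dual kernel of $\kappa^{(y)}$ takes the value $y^{\rho_{FG}}\kappa^{(1/y)}_{FG}$ on $[F,G]$.
\item The polynomial $\kappa^{(y)}_{FG}$ has $y$-degree at most $\rho_{FG}$, and its coefficient of $y^{\rho_{FG}}$ is $(\chi^{\rev})^{\sgn}_{FG}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The involution $\rev$ exchanges $\zeta[x-y]$ and $\zeta[1-xy]$. Hence
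\[
(\kappa^{(y)})^{\rev}=\mu[x-y]\,\zeta[1-xy]=(\kappa^{(y)})^{-1}.
\]
Part (i) follows by substitution. Both elements in (ii) equal $\mu[y-x]\,\zeta[xy-1]$. Part (iii) follows by setting $y=0$ in (ii).
\end{proof}

\subsection{Extended Chow polynomials}

Let $\Ch^{(y)}$ be the Chow function of $\kappa^{(y)}$. For $S\subseteq[r-1]$, let $d(S)$ be the number of $i\in S$ such that $i\ge2$ and $i-1\notin S$.

\begin{theorem}\label{thm:chow}
For $r\ge1$,
\[
 \Ch^{(y)}_\M(x)=\sum_{S\subseteq[r-1]}\beta_\M(S)\,y^{|S|-d(S)}(1+y)^{2d(S)+1}\,x^{d(S)}(1+x)^{r-1-2d(S)}.
\]
In particular, the coefficient of each power of $y$ is $\gamma$-positive. The coefficients of $y^0$ and $y^r$ are $\Ch_\M$ and $\Ch^*_\M$.
\end{theorem}

\begin{proof}
The last sentence follows from \eqref{eq:chow} and Proposition~\ref{prop:kernel}.

Let $\Psi=\sum_S\beta_\M(S)\,m_S$ be the $\aaa\bbb$-index, where the word $m_S$ has length $r-1$ and has $\bbb$ exactly in the positions of $S$. Let $\omega$ be the linear map that replaces each factor $\aaa\bbb$ by $(1+Y)(\aaa\bbb+Y\bbb\aaa)$, and the remaining letters $\aaa$ and $\bbb$ by $\aaa+Y\bbb$ and $\bbb+Y\aaa$. The Poincar\'e expansion of the extended $\aaa\bbb$-index (\cite{DMS}, see \cite[Section~2.6]{CFH}), evaluated at $\aaa=x$ and $\bbb=1$, states that
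\begin{equation}\label{eq:expsi}
 (1+Y)\,\omega(\Psi)\big|_{\aaa=x,\,\bbb=1}=\sum_{\varnothing=F_0<\dots<F_m=E}(x-1)^{r-m}\prod_{i=1}^m\Poin_{F_{i-1}F_i}(Y).
\end{equation}
Take $Y=\frac{xy-1}{x-y}$ and $\lambda=\frac{x-1}{x-y}$. Then $\kappa^{(y)}_{FG}=(x-y)^{\rho_{FG}}\Poin_{FG}(Y)$, so the right side of \eqref{eq:expsi} is $\lambda^r\Ch^{(y)}_\M$. On the left side,
\[
 1+Y=(1+y)\lambda,\qquad x+Y=(1+x)\lambda,\qquad 1+Yx=y(1+x)\lambda,
\]
and each factor $\aaa\bbb$ contributes $(1+y)^2x\lambda^2$. The word $m_S$ has $d(S)$ factors $\aaa\bbb$ and $|S|-d(S)$ other letters $\bbb$. Dividing by $\lambda^r$ gives the formula.
\end{proof}

The two extreme coefficients recover the $\gamma$-expansions of \cite{Stump} and \cite[Theorem~1.4]{CFH}.

\subsection{Extended Kazhdan--Lusztig polynomials}

\begin{definition}
Let $P^{(y)}$ be the right KLS function of $\kappa^{(y)}$, and let $Z^{(y)}=\zeta[x-y]\,P^{(y)}$. If $r=2k+1$, we put $\tau^{(y)}(\M)=[x^k]P^{(y)}_\M$. If $r$ is even, we put $\tau^{(y)}(\M)=0$.
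\end{definition}

The equation $(P^{(y)})^{\rev}=\kappa^{(y)}P^{(y)}$ says that $Z^{(y)}$ is palindromic. Thus $P^{(y)}$ is the unique small element for which $\zeta[x-y]P^{(y)}$ is palindromic. At $y=0$ this is the characterization of the Kazhdan--Lusztig and $Z$-polynomials in \cite{PXY,BV}.

\begin{proposition}\label{prop:coeff}
The following hold.
\begin{enumerate}[\normalfont(i)]
\item $P^{(y)}_{\M\oplus\N}=P^{(y)}_\M P^{(y)}_\N$ and $Z^{(y)}_{\M\oplus\N}=Z^{(y)}_\M Z^{(y)}_\N$.
\item $P^{(y)}_\M$ is a linear combination of the numbers $\alpha_\M(S)$, with coefficients in $\Z[y][x]$ that depend only on $r$ and $S$.
\item $P^{(y)}_\M(0)=\Poin_\M(y)$.
\item The linear coefficient is
\[
 [x]P^{(y)}_\M=(1+y)\sum_H\Poin_{\M|H}(y)-\sum_{j}w_j(\M)\bigl(j\,y^{j-1}+(r-j)\,y^{j+1}\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from uniqueness. For $r\ge1$, palindromicity expresses $P^{(y)}_\M$ as a linear function of $\sum_{F\ne\varnothing}(x-y)^{\rk F}P^{(y)}_{\M/F}$. This gives (ii) by induction.

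Only $F=E$ contributes to the coefficient of $x^r$ in $Z^{(y)}_\M$. This coefficient is therefore $1$, and so $Z^{(y)}_\M(0)=1$. Setting $x=0$ in
\begin{equation}\label{eq:invert}
 P^{(y)}_\M=\sum_F\mu_{\varnothing F}\,(x-y)^{\rk F}Z^{(y)}_{\M/F}
\end{equation}
proves (iii). In particular, $P^{(y)}=1+y$ and $Z^{(y)}=1+x$ in rank one.

Only flats of corank at most one contribute to the coefficient of $x^{r-1}$ in $Z^{(y)}_\M$. Hence $[x]Z^{(y)}_\M=(1+y)W_{r-1}-ry$. Taking linear coefficients in \eqref{eq:invert} gives
\[
 [x]P^{(y)}_\M=\sum_F|\mu_{\varnothing F}|\Bigl(y^{\rk F}\bigl((1+y)\,\#\{H:H\supseteq F\}-y\crk F\bigr)-\rk F\cdot y^{\rk F-1}\Bigr),
\]
which is (iv).
\end{proof}

In rank three, $w_2=W_{12}-W_2$ and $w_3=w_2-W_1+1$. With these values, (iv) becomes \eqref{eq:rank3}.

\begin{example}\label{ex:U34}
For the uniform matroid $\M=\U_{3,4}$ one finds
\begin{align*}
 \Ch^{(y)}_\M&=(1+y)\bigl((1+3y+3y^2)(1+x)^2+5(1+y)^2x\bigr),\\
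 P^{(y)}_\M&=(1+y)\bigl(1+3y+3y^2+(2+y)x\bigr).
\end{align*}
The coefficients of $y^0$ and $y^3$ in the first line are $\Ch_\M=1+7x+x^2$ and $\Ch^*_\M=3+11x+3x^2$. The second line gives $P^{(1)}_\M=14+6x$. Correspondingly, four generic planes in $\R^3$ have $14$ chambers, six with four rays and the rest with three.
\end{example}

\section{Real arrangements}\label{sec:real}

\subsection{Sums over chambers}

Fix an arrangement $\cA$ with matroid $\M$. Let $a$ assign to each cone $\sigma$ a polynomial $a_\sigma$ of degree at most $\dim\sigma$, depending only on the face lattice of $\sigma$. Such functions multiply by $(ab)_\sigma=\sum_\nu a_\nu\,b_{\sigma/\nu}$, where $\nu$ runs over the faces of $\sigma$. Define $\langle a\rangle\in\mathcal I_\rho(\cL(\M))$ by
\[
 \langle a\rangle_{FG}=\sum_{\sigma\text{ chamber of }\cA_{FG}}a_\sigma .
\]
The next lemma recasts the argument of Bayer and Sturmfels \cite{BS}.

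\begin{lemma}\label{lem:anti}
We have $\langle ab\rangle=\langle b\rangle\langle a\rangle$, $\langle a^{\rev}\rangle=\langle a\rangle^{\rev}$ and $\langle\varepsilon\rangle=\kappa^{(1)}$.
\end{lemma}

\begin{proof}
It suffices to work on the interval $[\varnothing,E]$. Sort the pairs $\nu\subseteq\sigma$, with $\sigma$ a chamber, by the span $X_F$ of $\nu$. By \ref{A2}, the pairs belonging to $F$ contribute $\langle b\rangle_{\varnothing F}\langle a\rangle_{FE}$ to $\langle ab\rangle_{\varnothing E}$. This proves the first identity. The second holds because the chambers have dimension $r$. The third follows from \ref{A1} and Proposition~\ref{prop:kernel}(i).
\end{proof}

\begin{theorem}\label{thm:chambers}
Let $\cA$ be an arrangement with matroid $\M$, and let $\sigma$ run over its chambers.
\begin{enumerate}[\normalfont(i)]
\item $P^{(1)}_\M=\sum_\sigma g_\sigma$. This polynomial has nonnegative coefficients, and it is constant if and only if $\cA$ is simplicial.
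\item $Z^{(1)}_\M=h_{\Sigma_\cA}$.
\item The left KLS polynomial of $\kappa^{(1)}$ is $\sum_\sigma g_{\sigma^\vee}$. If $r=2k+1$, its coefficient of $x^k$ is $\tau^{(1)}(\M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Applying Lemma~\ref{lem:anti} to $g^{\rev}=g\varepsilon$ gives $\langle g\rangle^{\rev}=\kappa^{(1)}\langle g\rangle$. Since $\langle g\rangle$ is small, it equals $P^{(1)}$. Nonnegativity follows from Theorem~\ref{thm:karu}. The linear coefficient vanishes exactly when all chambers are simplicial, and in that case every $g_\sigma$ is $1$. This proves (i).

For (ii), sort the cones of $\Sigma_\cA$ by their spans. By \ref{A2} and (i),
\[
 h_{\Sigma_\cA}=\sum_F(x-1)^{\rk F}\langle g\rangle_{FE}=\sum_F(x-1)^{\rk F}P^{(1)}_{\M/F}=Z^{(1)}_\M.
\]

The first claim of (iii) is proved like (i), starting from the right KLS function of $\varepsilon$. By Proposition~\ref{prop:kernel}(ii), the kernel $\kappa^{(1)}$ is its own dual. Its left KLS function is therefore $((P^{(1)})^{-1})^{\sgn}$. Expand the inverse as an alternating sum over chains. The chain $\varnothing<E$ contributes $-P^{(1)}_\M$, and every longer chain contributes a polynomial of degree at most $(r-2)/2<k$. Since $r$ is odd, the second claim follows.
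\end{proof}

\subsection{The linear coefficient}

At $y=1$, the linear coefficient is nonnegative because a linear form on a chamber is determined by its values on the rays. We show that this injection respects a filtration.

\begin{theorem}\label{thm:linear}
Let $\M$ be representable over $\R$. Then $[x]P^{(y)}_\M/(1-y^2)$ has nonnegative coefficients as a power series in $y$. Equivalently, for every $j\ge0$,
\begin{equation}\label{eq:linear}
 \sum_H\sum_{i\le j}w_i(\M|H)\ \ge\ (j+1)\,w_{j+1}(\M)+r\bigl(w_{j-1}(\M)+w_{j-3}(\M)+\cdots\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $\cA$ represent $\M$. Let $U$ be the space of functions from the chambers of $\cA$ to $V^*$. Let $T$ be the space of real functions on pairs consisting of a chamber and one of its rays.

Choose a nonzero vector $v_H$ on each line $X_H$. By \ref{A2}, the pairs just described correspond to triples $(H,\epsilon,\sigma')$, where $\epsilon=\pm1$, the ray is spanned by $\epsilon v_H$, and $\sigma'$ is a chamber of $\cA_{\varnothing H}$. Evaluation at the vectors $\epsilon v_H$ defines a linear map $\operatorname{ev}\colon U\to T$. It is injective, because the rays of each chamber span $V$.

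We now choose weighted bases of both spaces, using \ref{A3}.
\begin{itemize}
\item For each $H$, each $\delta\in\{0,1\}$ and each nbc set $J$ of $\M|H$, take the function $\epsilon^\delta s_J(\sigma')$ supported on the triples with first entry $H$. Give it weight $\delta+|J|$. These functions form a basis of $T$.
\item For each nbc set $I$ of $\M$, extend the independent forms $\ell_e$, $e\in I$, to a basis $B_I$ of $V^*$. For $\lambda\in B_I$, give $s_I\lambda$ weight $|I|-1$ if $\lambda$ is one of these forms $\ell_e$, and weight $|I|+1$ otherwise. These elements form a basis of $U$.
\end{itemize}
The weight generating functions of the two bases are
\[
 (1+y)\sum_H\Poin_{\M|H}(y)\qquad\text{and}\qquad\sum_iw_i(\M)\bigl(i\,y^{i-1}+(r-i)\,y^{i+1}\bigr).
\]
Let $T_j$ and $U_j$ be spanned by the basis elements with weight in $\{j,j-2,j-4,\dots\}$. Their dimensions are the two sides of \eqref{eq:linear}. By Proposition~\ref{prop:coeff}(iv),
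\[
 \frac{[x]P^{(y)}_\M}{1-y^2}=\sum_{j\ge0}(\dim T_j-\dim U_j)\,y^j .
\]
It remains to show that $\operatorname{ev}(U_j)\subseteq T_j$.

Fix a basis element $s_I\lambda$ and a flat $H$, and put $m=|I\setminus H|$. For $e\notin H$, the sign of $\ell_e$ on a chamber containing $\epsilon v_H$ is $\epsilon\sgn\ell_e(v_H)$. Therefore
\[
 \operatorname{ev}(s_I\lambda)(H,\epsilon,\sigma')=\pm\lambda(v_H)\,\epsilon^{m+1}s_{I\cap H}(\sigma'),
\]
with a sign that does not depend on $\epsilon$ or $\sigma'$. By \ref{A3}, this function is a combination of basis elements whose weights have the parity of $|I|+1$. These weights are at most $|I|-m$ if $m$ is odd, and at most $|I|-m+1$ if $m$ is even. So they never exceed $|I|+1$, and they do not exceed $|I|-1$ when $m\ge1$. Finally, if $m=0$ and $\lambda=\ell_e$ with $e\in I$, then $\lambda(v_H)=0$. This proves the inclusion.
\end{proof}

The case $j=0$ of \eqref{eq:linear} is Motzkin's inequality $W_{r-1}\ge W_1$ \cite{Mot}. The case $j=1$, $r=3$ is Melchior's inequality.

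\begin{corollary}\label{cor:rank4}
Let $\M$ be representable over $\R$, and let $0\le y\le1$. Then $[x]P^{(y)}_\M\ge0$. If $r\le4$, all coefficients of $P^{(y)}_\M$ are nonnegative.
\end{corollary}

\begin{proof}
Evaluate the series of Theorem~\ref{thm:linear} at $0\le y<1$, and use continuity at $y=1$. For $r\le4$, the only other coefficient is $\Poin_\M(y)$.
\end{proof}

\begin{remark}\label{rem:sharp}
In rank three, the logarithmic Chern numbers of a line arrangement are
\[
\bar c_1^2=9-5W_1+3W_{12}-4W_2\qquad\text{and}\qquad \bar c_2=3-2W_1+W_{12}-W_2.
\]
In these terms, \eqref{eq:rank3} reads
\[
 \tau^{(y)}(\M)=(1+y)\bigl((3+2y)\,\bar c_2-(1+y)\,\bar c_1^2\bigr).
\]
The known upper bounds on $\bar c_1^2/\bar c_2$ are $3$ in general, $\frac83$ over $\mathbb C$ \cite{Som}, and $\frac52$ over $\R$; see \cite{EFU}. They correspond to $y=0$, $\frac12$ and $1$. None of these values of $y$ can be increased:
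\[
\begin{array}{l|c|c}
 \text{matroid}&(W_1,W_2,W_{12})&\tau^{(y)}\\\hline
 \text{Fano plane}&(7,7,21)&-3y(1+y)\\
 \mathrm{AG}(2,3)\text{, complex}&(9,12,36)&3(1+y)(1-2y)\\
 \K_4\text{, real}&(6,7,18)&(1+y)(1-y)
\end{array}
\]
Adding coloops gives examples with the same sign changes in every higher rank.
\end{remark}

\section{Deletion and \texorpdfstring{$\gamma$}{gamma}-positivity}\label{sec:deletion}

\subsection{The deletion formula}

For $i\in E$, let $\mathcal S_i$ be the set of flats $F$ such that $i\notin F$ and $F\cup\{i\}$ is also a flat. At $y=0$, the following theorem is due to Braden and Vysogorets \cite{BV}, and we adapt their argument.

\begin{theorem}\label{thm:deletion}
Let $\M$ be a loopless matroid, and let $i$ be an element that is not a coloop. Then
\[
 Z^{(y)}_\M=Z^{(y)}_{\M\setminus i}+\sum_{\substack{F\in\mathcal S_i\\ \crk F\text{ even}}}\tau^{(y)}\bigl(\M/(F\cup\{i\})\bigr)\,x^{\crk F/2}\,Z^{(y)}_{\M|F}.
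\]
\end{theorem}

\begin{proof}
Let $\N=\M\setminus i$, a matroid of rank $r$ on $E'=E\setminus\{i\}$. In this proof, $G$ and $G'$ denote flats of $\N$, and $P$ and $Z$ denote the elements $P^{(y)}$ and $Z^{(y)}$ of $\mathcal I_\rho(\cL(\N))$. Define
\[
 u_G=\sum_{\substack{F\in\cL(\M)\\F\setminus\{i\}=G}}(x-y)^{\rk F-\rk G}\,P^{(y)}_{\M/F}.
\]
Let $\overline G$ be the closure of $G$ in $\M$, which has the same rank as $G$. Then
\[
 u_G=\begin{cases}
 P^{(y)}_{\M/G}+(x-y)\,P^{(y)}_{\M/(G\cup\{i\})}&\text{if }G\in\mathcal S_i,\\
 P^{(y)}_{\M/\overline G}&\text{otherwise.}
 \end{cases}
\]
In the first case $G\cup\{i\}\ne E$, because $i$ is not a coloop. It follows that $u_{E'}=1$ and that $\deg u_G\le\crk G/2$ for all $G$. For $G\ne E'$ of even corank, the coefficient of $x^{\crk G/2}$ in $u_G$ is $\tau^{(y)}(\M/(G\cup\{i\}))$ if $G\in\mathcal S_i$, and zero otherwise.

Define polynomials $c_G$ by the triangular system
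\begin{equation}\label{eq:uPc}
 u_G=\sum_{G'\ge G}P_{GG'}\,c_{G'}.
\end{equation}
A flat $F$ of $\M$ satisfies $F\setminus\{i\}\supseteq G$ exactly when $F\supseteq\overline G$. Multiplying \eqref{eq:uPc} on the left by $\zeta[x-y]$ therefore gives
\begin{equation}\label{eq:ZZc}
 Z^{(y)}_{\M/\overline G}=\sum_{G'\ge G}Z_{GG'}\,c_{G'}.
\end{equation}
By downward induction, \eqref{eq:ZZc} shows that $c_G(x)=x^{\crk G}c_G(x^{-1})$ for every $G$.

We claim that $c_G$ is the term of $u_G$ of degree $\crk G/2$, which is zero if $\crk G$ is odd. Suppose that this holds for all $G'>G$. Since $P$ is small, each summand of \eqref{eq:uPc} with $G'>G$ has degree less than $\crk G/2$. So $c_G$ and $u_G$ agree in all degrees at least $\crk G/2$. In particular $\deg c_G\le\crk G/2$, and the symmetry of $c_G$ proves the claim.

The theorem is now equation \eqref{eq:ZZc} for $G=\varnothing$.
\end{proof}

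\subsection{Toric \texorpdfstring{$h$}{h}-polynomials of arrangements}

Write $h_{\Sigma_\cA}=\sum_j\gamma_jx^j(1+x)^{r-2j}$, and let $\gamma_\cA(x)=\sum_j\gamma_jx^j$.

\begin{theorem}\label{thm:gamma}
For every real arrangement $\cA$, the coefficients of $\gamma_\cA$ are nonnegative. If $i$ is not a coloop, then
\begin{equation}\label{eq:gamma}
 \gamma_\cA=\gamma_{\cA\setminus i}+\sum_{k\ge0}\ \sum_{\substack{F\in\mathcal S_i\\ \crk F=2k+2}}\Bigl(\sum_{\sigma}[x^k]\,g_\sigma\Bigr)\,x^{k+1}\,\gamma_{\cA_{\varnothing F}},
\end{equation}
where $\sigma$ runs over the cones of $\Sigma_\cA$ that span $X_{F\cup\{i\}}$. In particular, $\gamma_\cA-\gamma_{\cA\setminus i}$ has nonnegative coefficients.
\end{theorem}

\begin{proof}
Set $y=1$ in Theorem~\ref{thm:deletion}, and apply Theorem~\ref{thm:chambers} to $\cA$, $\cA\setminus i$, $\cA_{\varnothing F}$ and $\cA_{F\cup\{i\},E}$. If $\crk F=2k+2$, then
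\[
x^{k+1}\cdot x^j(1+x)^{\rk F-2j}=x^{j+k+1}(1+x)^{r-2(j+k+1)}.
\]
Comparing $\gamma$-expansions gives \eqref{eq:gamma}.

We prove nonnegativity by induction on $|E|$. If every element is a coloop, then $h_{\Sigma_\cA}=(1+x)^r$ and $\gamma_\cA=1$. Otherwise \eqref{eq:gamma} applies. The arrangements on its right side have fewer elements than $\cA$, and the sums in parentheses are nonnegative by Theorem~\ref{thm:karu}.
\end{proof}

\begin{corollary}
If $\cA$ is a real arrangement of even rank $r$, then $(-1)^{r/2}h_{\Sigma_\cA}(-1)\ge0$.
\end{corollary}

\begin{proof}
This number is $\gamma_{r/2}$.
\end{proof}

\section{Sparse paving matroids and braid matroids}\label{sec:examples}

\subsection{Sparse paving matroids}

A matroid of rank $r$ is \emph{sparse paving} if each $r$-element subset is either a basis or a circuit-hyperplane. Call a flat of corank one \emph{ordinary} if it is independent. For $0\le j\le k$, put
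\[
 c_{k,j}=[x^k]\,(1+x)^{2j}(1-x)^{2k-2j+1}.
\]
Note that $c_{k,k}=\frac1{k+1}\binom{2k}{k}$.

\begin{proposition}\label{prop:paving}
Let $\M$ be a sparse paving matroid of rank $2k+1\ge3$ on $n$ elements, with $u$ ordinary flats of corank one. Then
\[
 \tfrac12\,\tau^{(1)}(\M)=c_{k,k}\,u+\sum_{j=0}^{k-1}c_{k,j}\binom n{2j}.
\]
This number is nonnegative if $\M$ is representable over $\R$.
\end{proposition}

\begin{proof}
Put $r=2k+1$. First let $\M=\U_{r,n}$, represented by a generic arrangement. Each chamber $\sigma$ is the cone over a simple polytope of dimension $2k$. Let $h^\sigma(x)=\sum_\nu(x-1)^{\dim\nu-1}$ be its $h$-polynomial, where $\nu$ runs over the nonzero faces of $\sigma$. The dual polytope is simplicial, so $[x^k]g_{\sigma^\vee}=[x^k](1-x)h^\sigma$.

A generic arrangement of $N$ hyperplanes in $\R^m$ has $2\sum_{l\ge0}\binom N{m-1-2l}$ chambers. For $0\le p\le 2k$, our fan therefore has
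\[
2\binom np\sum_{j\le k}\binom{n-p}{2j-p}=2\sum_{j\le k}\binom n{2j}\binom{2j}p
\]
cones of codimension $p$. Each of them lies in $2^p$ chambers. Consequently
\[
 \sum_\sigma h^\sigma=2\sum_{j=0}^k\binom n{2j}\sum_p\binom{2j}p2^p(x-1)^{2k-p}=2\sum_{j=0}^k\binom n{2j}(1+x)^{2j}(1-x)^{2k-2j}.
\]
Theorem~\ref{thm:chambers}(iii) now gives $\tau^{(1)}(\U_{r,n})=2\sum_{j=0}^kc_{k,j}\binom n{2j}$.

For $n=r+1$ we can also compute directly. The chambers correspond to the sign vectors with $a\ge1$ positive and $b\ge1$ negative entries, where $a+b=2k+2$. Such a chamber is the cone over a product of two simplices, and $h^\sigma=(1+\dots+x^{a-1})(1+\dots+x^{b-1})$. Thus $[x^k](1-x)h^\sigma$ is $1$ if $a=b$, and $0$ otherwise. Hence
\[
\tau^{(1)}(\U_{r,r+1})=\binom{2k+2}{k+1}=2r\,c_{k,k}.
\]

Now let $\M$ have $t$ circuit-hyperplanes. Its lattice of flats arises from that of $\U_{r,n}$ as follows: for each circuit-hyperplane $C$, the $r$ flats of corank one inside $C$ are replaced by $C$. Each replacement changes $\alpha(S)$ by an amount that depends only on $r$ and $S$. By Proposition~\ref{prop:coeff}(ii), we have $\tau^{(1)}(\M)=\tau^{(1)}(\U_{r,n})-tD$ for a number $D$ that depends only on $r$.

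The matroid $\U_{r-1,r}\oplus\U_{1,1}$ has $n=r+1$ and $t=1$, and its $\tau^{(1)}$ vanishes by Proposition~\ref{prop:coeff}(i). So $D=2r\,c_{k,k}$. Since $u=\binom n{2k}-rt$, the formula follows. The last assertion is Theorem~\ref{thm:chambers}(i).
\end{proof}

In ranks $3$, $5$ and $7$, the resulting inequalities are
\[
 u\ge3,\qquad u\ge\binom n2-5,\qquad 5u\ge3\binom n4-5\binom n2+35.
\]

\begin{example}\label{ex:witt}
Delete one point from the Steiner system $S(4,5,11)$. The $36$ blocks that avoid this point are the circuit-hyperplanes of a sparse paving matroid $\M$ of rank $5$ on $10$ elements. Here $u=210-180=30$, so $\tau^{(1)}(\M)=-40$.

On every proper interval of $\cL(\M)$, however, $P^{(1)}$ has nonnegative coefficients. Intervals of rank at most two are real, and so are the intervals that do not contain $E$. A contraction by two elements has eight three-point lines and four two-point lines, and its linear coefficient is $2$ by \eqref{eq:rank3}. A contraction by one element has $18$ planes $\U_{3,4}$ and $12$ planes $\U_{3,3}$, and it has $\Poin(1)=150$. By Proposition~\ref{prop:coeff}(iv), its linear coefficient is $2(18\cdot14+12\cdot8)-4\cdot150=96$.
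\end{example}

\subsection{Braid matroids}

The change of variables in the next proof is modelled on the generating function of series-parallel matroids, which governs the case $y=0$ in \cite{FL}.

\begin{theorem}\label{thm:braid}
For every $k\ge1$,
\[
 \tau^{(y)}(\K_{2k+2})=(1+y)\,\frac{(2k-1)!!}{2k+1}\,\prod_{j=1}^{k}\bigl(2k+1-(2j+1)y\bigr).
\]
\end{theorem}

\begin{proof}
We work over $\Bbbk=\mathbb Q(\eta)$, where $\eta^2=y$. Put $x=v^2$, $s=v-y/v$ and $\bar s=1/v-yv$. Call a series \emph{invariant} if it is fixed by $v\mapsto1/v$. Define
\[
 \mathbf P(z)=\sum_{n\ge1}v^{1-n}P^{(y)}_{\K_n}(v^2)\frac{z^n}{n!},\qquad \mathbf E(z)=\frac{e^{sz}-1}{s}.
\]
The flats of $\K_n$ are set partitions, and contracting a partition with $m$ blocks gives $\K_m$ up to simplification. Hence $\mathbf P(\mathbf E(z))=\sum_nv^{1-n}Z^{(y)}_{\K_n}(v^2)z^n/n!$. The only invariant element of $v^{-1}\Bbbk[v^{-1}]$ is zero. By induction on $n$, it follows that $\mathbf P$ is the unique series in $z+v^{-1}z^2\,\Bbbk[v^{-1}][[z]]$ for which $\mathbf P\circ\mathbf E$ is invariant. We construct this series.

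Let $b=\eta+1/\eta$ and $c=(1-y)/(2y)$, and consider the invariant series
\[
 \Theta(\varphi)=\frac{\log(1+v\varphi)}{s}+\frac{\log(1+\varphi/v)}{\bar s}
 +c\,\frac{\log(1+\eta\varphi)}{v+1/v-b}+c\,\frac{\log(1-\eta\varphi)}{v+1/v+b}.
\]
Away from $v=0$ and $v=\infty$, its coefficients have at most simple poles, located at $\pm\eta$ and $\pm1/\eta$. At $v=\pm\eta$, the residue of $1/s$ is $\frac12$ and the residue of $c/(v+1/v\mp b)$ is $-\frac12$. These two poles therefore cancel, and the other two cancel by invariance. So the coefficients of $\Theta$ are Laurent polynomials in $v$. The coefficient of $\varphi$ is invariant and tends to $1$ as $v\to\infty$, so it equals $1$.

Set
\[
 R=(1-y\varphi^2)^c,\qquad \Phi=\varphi R,\qquad \Lambda=-\frac\varphi y+cb\,\log\frac{1+\eta\varphi}{1-\eta\varphi}.
\]
Expanding each coefficient at $v=\infty$ gives $s\Theta=\log(1+v\varphi)+\log R+\Lambda/v+O(v^{-2})$. Therefore
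\[
 W:=\mathbf E\circ\Theta=\Phi+\frac{R-1+\Phi\Lambda}{v}+O(v^{-2}).
\]
In particular $W\in\varphi+\varphi^2\,\Bbbk[v^{-1}][[\varphi]]$, and $W\equiv\Phi$ modulo $v^{-1}$. The series $\Phi\circ W^{-1}$, with inverse taken under composition, thus lies in $z+v^{-1}z^2\,\Bbbk[v^{-1}][[z]]$. Its composite with $\mathbf E$ is the invariant series $\Phi\circ\Theta^{-1}$. We conclude that $\mathbf P=\Phi\circ W^{-1}$.

The coefficient of $v^{-1}$ in $\mathbf P$ is $T(z)=\sum_n\tau^{(y)}(\K_n)z^n/n!$. Put $z=\Phi(\varphi)$. Comparing coefficients of $v^{-1}$ in $\mathbf P\circ W=\Phi$ gives $T=1-R-z\Lambda$. With primes denoting derivatives in $\varphi$,
\[
 R'=-\frac{(1-y)z}{1-y\varphi^2},\qquad \Lambda'=\frac{\varphi^2-y}{1-y\varphi^2},\qquad z'=\frac{R\,(1-\varphi^2)}{1-y\varphi^2}.
\]
Hence $R'+z\Lambda'=-\varphi z'$ and $1-\Lambda'=(1+y)z'/R$. It follows that
\[
 \frac{dT}{dz}=\varphi-\Lambda,\qquad \frac{d^2T}{dz^2}=\frac{1+y}{R}=(1+y)\,\frac\varphi z .
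\]
Lagrange inversion now gives
\begin{align*}
 \frac{\tau^{(y)}(\K_{2k+2})}{(2k)!}=(1+y)\,[z^{2k+1}]\,\varphi
 &=\frac{1+y}{2k+1}\,[\varphi^{2k}]\,(1-y\varphi^2)^{-(2k+1)c}\\
 &=\frac{1+y}{(2k+1)\,2^kk!}\prod_{l=0}^{k-1}\bigl((2k+1)(1-y)+2ly\bigr).
\end{align*}
Substituting $j=k-l$ finishes the proof.
\end{proof}

The factor with $j=k$ vanishes at $y=1$. This agrees with Theorem~\ref{thm:chambers}, since braid arrangements are simplicial.

\section{Final remarks}\label{sec:final}

\subsection{Positivity between the two Hodge theories}

For a real matroid, $P^{(y)}_\M$ has nonnegative coefficients at $y=0$ by \cite{BHMPW}, and at $y=1$ by Theorem~\ref{thm:chambers}.

\begin{question}\label{q:real}
Let $\M$ be representable over $\R$. Are the coefficients of $P^{(y)}_\M$ nonnegative for all $0\le y\le1$?
\end{question}

Corollary~\ref{cor:rank4} answers this in rank at most four, and Theorem~\ref{thm:braid} gives evidence in every odd rank. The stronger conclusion of Theorem~\ref{thm:linear} does not extend to higher degrees, since $\tau^{(y)}(\K_6)=(1-y^2)(15-9y)$.

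\subsection{Complex arrangements}

Remark~\ref{rem:sharp} suggests a complex counterpart. Our only evidence for it is Sommese's theorem in rank three.

\begin{question}
Is there a constant $y_0>0$ such that $P^{(y)}_\M$ has nonnegative coefficients whenever $\M$ is representable over $\mathbb C$ and $0\le y\le y_0$? Can one take $y_0=\frac12$?
\end{question}

\subsection{Oriented matroids}

Facts \ref{A1} and \ref{A2} have standard analogues for covector posets. The identities of Theorem~\ref{thm:chambers} and the recursion \eqref{eq:gamma} therefore hold for all oriented matroids. Theorem~\ref{thm:karu}, however, requires a convex realization. Stanley \cite{St87} conjectured that toric $g$-vectors of Gorenstein* lattices are nonnegative. That conjecture would extend Theorem~\ref{thm:gamma} to all oriented matroids, and it would make every coefficient of $P^{(1)}_\M$ an obstruction to orientability.

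\end{document}
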